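\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\lin}{\mathrm{lin}}
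\allowdisplaybreaks

\begin{document}

\title{Diffusion Limit with Convergence Rate for the Vlasov-Maxwell-Boltzmann System:\\ a Proof by Moment Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Yang and Zhong on the rate at which small classical solutions of the two-species Vlasov-Maxwell-Boltzmann system approach the incompressible Navier-Stokes-Maxwell-Fourier system. Moment equations and an integration by parts in time replace the spectral analysis, and the rates improve by logarithmic factors. The bound on the initial layer needs a decay condition on the acoustic part of the data, which the arXiv version of their theorem uses but does not state. We show that the bound is false without such a condition, and we prove it for all data for which it is true.
\end{abstract}

\tableofcontents

\section{Introduction}

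The two-species Vlasov-Maxwell-Boltzmann (VMB) system governs a dilute gas of positive and negative charges that collide and move in the field they generate. We work in the diffusive scaling of \cite{AS,JL,YZ}, with $x,v\in\R^3$ and $0<\eps<1$:
\begin{equation}\label{VMB0}
\left\{\begin{aligned}
&\dt F^\pm+\frac1\eps v\cdot\nabla F^\pm\pm\frac1\eps(\eps E+v\times B)\cdot\nabla_vF^\pm=\frac1{\eps^2}Q(F^\pm,F^++F^-),\\
&\dt E-\nabla\times B=-\frac1{\eps^2}\int(F^+-F^-)v\,dv,\qquad \dt B+\nabla\times E=0,\\
&\dv E=\frac1\eps\int(F^+-F^-)\,dv,\qquad \dv B=0 .
\end{aligned}\right.
\end{equation}
Here $\nabla=\nabla_x$, and $Q$ is the hard sphere operator
\[
Q(a,b)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\big(a(v')b(v_*')-a(v)b(v_*)\big)\,d\omega\,dv_*,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$.

For $\eps=1$, global solutions near a Maxwellian were constructed by Guo \cite{Guo} and Strain \cite{Strain}, and their decay was found by Duan and Strain \cite{DS}. Diffusive limits were justified in \cite{Jang,AS,JL,JLZ,XZGW} by expansions or by compactness. Yang and Zhong \cite{YZ} obtained a rate of convergence, global in time, together with a bound on the initial layer. Following the approach of Ellis-Pinsky \cite{EP} and Bardos-Ukai \cite{BU}, they expand the eigenvalues and eigenfunctions of the linearized operators in several frequency regimes. The later papers \cite{CYZ,LZ1,LZ2} treat other models in the same way. For a one-species system with well-prepared data, a non-optimal rate follows from the energy estimates of \cite{LXZ}. We know of no other proof of the theorem of \cite{YZ}, and our purpose is to give an elementary one.

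Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\chi_0=\sqrt M$ and $\chi_4=(|v|^2-3)\chi_0/\sqrt6$, and let $(\cdot,\cdot)$ be the inner product of $L^2_v$. Put $F^++F^-=M+\eps\chi_0f$ and $F^+-F^-=\eps\chi_0g$. Then $U_\eps=(f,g,E,B)$ solves
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\eps\dt f+v\cdot\nabla f-\eps^{-1}Lf=G_1:=\Gamma(f,f)+\cF g,\\
&\eps\dt g+v\cdot\nabla g-E\cdot v\chi_0-\eps^{-1}L_1g=G_2:=\Gamma(g,f)+\cF f,\\
&\dt E-\nabla\times B=-J,\qquad \dt B+\nabla\times E=0,\qquad J:=\eps^{-1}(g,v\chi_0),\\
&\dv E=\rho:=(g,\chi_0),\qquad\dv B=0,
\end{aligned}\right.
\end{equation}
where
\begin{gather*}
\Gamma(a,b)=\chi_0^{-1}Q(\chi_0a,\chi_0b),\qquad L_1a=\Gamma(a,\chi_0),\qquad La=L_1a+\Gamma(\chi_0,a),\\
\cF=\tfrac\eps2\,v\cdot E-(\eps E+v\times B)\cdot\nabla_v .
\end{gather*}
The initial value $U_0=(f_0,g_0,E_0,B_0)$ does not depend on $\eps$ and satisfies the last line of \eqref{VMB}. Let $P_0$ and $P_d$ be the orthogonal projections onto $\ker L=\operatorname{span}\{\chi_0,v\chi_0,\chi_4\}$ and $\ker L_1=\operatorname{span}\{\chi_0\}$, and let $P_1=I-P_0$, $P_r=I-P_d$.

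The limit is the Navier-Stokes-Maxwell-Fourier (NSMF) system
\begin{equation}\label{NSMF}
\left\{\begin{aligned}
&\dt\bar m-\kappa_0\Delta\bar m+\dv(\bar m\otimes\bar m)+\nabla\bar\pi=\bar\rho\bar E+\bar\jmath\times\bar B,\qquad\dv\bar m=0,\\
&\dt\bar q-\kappa_1\Delta\bar q+\dv(\bar q\bar m)=0,\qquad \bar n+\sqrt{2/3}\,\bar q=0,\\
&\dt\bar E-\nabla\times\bar B=-\bar\jmath,\quad\dt\bar B+\nabla\times\bar E=0,\quad\dv\bar E=\bar\rho,\quad\dv\bar B=0,\\
&\bar\jmath=\bar\rho\bar m+\eta(\bar E-\nabla\bar\rho+\bar m\times\bar B),
\end{aligned}\right.
\end{equation}
with the positive coefficients
\[
\kappa_0=-(L^{-1}(v_1v_2\chi_0),v_1v_2\chi_0),\quad
\kappa_1=-\tfrac35(L^{-1}P_1(v_1\chi_4),v_1\chi_4),\quad
\eta=-(L_1^{-1}(v_1\chi_0),v_1\chi_0).
\]
For a vector field $m$ write $m_\parallel=\nabla\Delta^{-1}\dv m$ and $m_\bot=m-m_\parallel$. The data for \eqref{NSMF} are
\begin{equation}\label{data}
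\bar m(0)=(f_0,v\chi_0)_\bot,\qquad\bar q(0)=\tfrac35\big(f_0,\chi_4-\sqrt{2/3}\,\chi_0\big),\qquad(\bar E,\bar B)(0)=(E_0,B_0).
\end{equation}
We set $u_1=\bar n\chi_0+\bar m\cdot v\chi_0+\bar q\chi_4$, $V_1=(\bar\rho\chi_0,\bar E,\bar B)$ and $V_\eps=(g,E,B)$.

The initial layer is described by the decomposition of \cite{YZ}. With $\tilde h_1=\sqrt{3/5}\,\chi_0+\sqrt{2/5}\,\chi_4$,
\[
P_\parallel f=p\,\tilde h_1+z\cdot v\chi_0,\qquad p=(f,\tilde h_1),\quad z=(f,v\chi_0)_\parallel,\qquad P_\bot=I-P_\parallel .
\]
We identify $P_\parallel f$ with the pair $w=(p,z)$; this preserves pointwise norms. On such pairs the acoustic operator is
\[
\cA(p,z)=-c_*(\dv z,\nabla p),\qquad c_*=\sqrt{5/3}.
\]
The data are called well prepared if
\begin{equation}\label{wp}
P_\parallel f_0=0,\qquad P_1f_0=0,\qquad P_rg_0=0.
\end{equation}

As to notation, $|\cdot|$ denotes both the Euclidean norm and the norm of $L^2_v$, and $\jv=(1+|v|^2)^{1/2}$. The spaces $L^q$, $W^{k,q}$ and $H^k$ refer to the variable $x$, with values in $L^2_v$ where appropriate. The norm and inner product of $H^k$ are also written $\|\cdot\|_k$ and $\langle\cdot,\cdot\rangle_k$. Further,
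\[
\|f\|_{D^k_l}=\sum_{|\alpha|+|\beta|\le k}\|\jv^l\partial_x^\alpha\partial_v^\beta f\|_0,\qquad
\|U\|_{D^k_l}=\|(f,g)\|_{D^k_l}+\|(E,B)\|_k .
\]
The constants $C,c,\delta_0>0$ never depend on $\eps$, $t$ or the data. The quantity to be estimated is
\[
\Err_\eps(t)=\|P_\parallel f(t)\|_{W^{2,\infty}}+\|P_\bot f(t)-u_1(t)\|_{H^2}+\|V_\eps(t)-V_1(t)\|_{H^2}.
\]
The decay of the free sound wave launched by the data is measured by
\[
d(f_0)=\sup_{\tau\ge0}\,(1+\tau)\|e^{\tau\cA}P_\parallel f_0\|_{W^{2,\infty}}\in[0,\infty].
\]

\begin{thm}\label{thm1}
There is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$. If $\|U_0\|_{D^6_1}+\|U_0\|_{L^1}\le\delta$, then for every $\eps\in(0,1)$ the system \eqref{VMB} has a unique global solution, and
\[
\|U_\eps(t)\|_{D^4_1}\le C\delta(1+t)^{-3/4}.
\]
If $\|U_0\|_{H^4}+\|U_0\|_{L^1}\le\delta$, then \eqref{NSMF}--\eqref{data} has a unique global solution, and its $H^4$ norm is at most $C\delta(1+t)^{-3/4}$.
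\end{thm}

\begin{thm}\label{thm2}
There is $\delta_0>0$ such that, if $\|U_0\|_{D^9_1}+\|U_0\|_{L^1}\le\delta\le\delta_0$ and $0<\eps\le\frac12$, then for all $t\ge0$
\begin{align}
\|P_\bot f-u_1\|_{H^2}+\|V_\eps-V_1\|_{H^2}&\le C\delta\eps(1+t)^{-1/2}+Ce^{-ct/\eps^2}\|(P_1f_0,P_rg_0)\|_{H^6},\label{slow}\\
\|P_\parallel f-e^{\kappa t\Delta}e^{t\cA/\eps}P_\parallel f_0\|_{W^{2,\infty}}&\le C\delta\eps|\ln\eps|(1+t)^{-1/2},\label{fast}
\end{align}
where $\kappa=\frac23\kappa_0+\frac13\kappa_1$. Consequently
\begin{equation}\label{ill}
\Err_\eps(t)\le C\delta\eps|\ln\eps|(1+t)^{-1/2}+\big(C\delta+d(f_0)\big)\Big(1+\frac t\eps\Big)^{-1},
\end{equation}
and $d(f_0)\le C\delta$ whenever $\|P_0f_0\|_{W^{5,1}}\le\delta$.

If $U_0$ satisfies \eqref{wp} and $\|U_0\|_{H^9}+\|U_0\|_{L^1}\le\delta\le\delta_0$, then
\begin{equation}\label{well}
\Err_\eps(t)\le C\delta\eps|\ln\eps|(1+t)^{-1/2}.
\end{equation}
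\end{thm}

The term $d(f_0)$ cannot be removed from \eqref{ill}.

\begin{prop}\label{prop}
Let $\|U_0\|_{D^9_1}+\|U_0\|_{L^1}\le\delta_0$. Suppose that, for some $K_0$, all small $\eps$ and all $t\ge0$,
\begin{equation}\label{YZ}
\Err_\eps(t)\le K_0\Big(\eps|\ln\eps|^2(1+t)^{-1/2}+\Big(1+\frac t\eps\Big)^{-1}\Big).
\end{equation}
Then $d(f_0)\le K_0$. There are data, arbitrarily small in $D^9_1\cap L^1$, with $d(f_0)=\infty$.
\end{prop}

\begin{remark}\label{rem}
We compare these statements with the arXiv version of \cite{YZ} (April 2024). We have not compared them with the journal text.

(1) Theorem \ref{thm1} is their Theorem 1.1, and \eqref{well} is the second half of their Theorem 1.2.

(2) The first half of their Theorem 1.2 asserts \eqref{YZ} with $K_0=C\delta_0$ for all data of size $\delta_0$ in $D^9_1\cap L^1$. By Proposition \ref{prop}, this is false as printed. Their proof applies their Lemma 3.8 to $f_0$, which requires $\|f_0\|_{W^{5,1}}\le C\delta_0$ as well. Estimate \eqref{ill} gives their conclusion, with one logarithm fewer, under that hypothesis. Indeed it gives it for every datum for which the conclusion is true. Estimates \eqref{slow} and \eqref{fast} need only the printed hypotheses.

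(3) Ohm's law is printed in \cite{YZ} with the term $-\eta\bar m\times\bar B$. The sign produced by \eqref{VMB0} is the one in \eqref{NSMF}; see Lemma \ref{flux}, and compare \cite{AS,JL}.
\end{remark}

We now describe the proof. The moments of $U_\eps$ split into a slow part $S$ and the acoustic part $w$. The stress, heat flux and current obey the laws of Newton, Fourier and Ohm, up to errors of the form
\[
\eps\,\dt(\text{bounded})+O(\eps+e^{-ct/\eps^2}).
\]
The acoustic part has this same form, because $\cA w$ is $\eps\dt w$ up to such an error. Moreover, the form survives multiplication by $S$. Thus $S$ solves the NSMF system with a single source of this type, and one integration by parts in Duhamel's formula gives \eqref{slow}. No dispersion is used for this. Next, after a correction of size $\eps$, $w$ solves a damped wave equation with constant coefficients, which gives \eqref{fast}. The semigroups of the linearized VMB and Boltzmann equations never appear. The uniform bounds are also short to prove, because velocity derivatives and weights are controlled by the $H^k$ norm alone (Lemma \ref{slave}).

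Most of the tools are known. The moment method is that of Bardos, Golse and Levermore \cite{BGL}. An identity like \eqref{exact} is used in \cite{YZ} for the energy estimate, and there too the term $J\times B$ is integrated by parts in time. For compressible Euler flow, Cheng \cite{Cheng} showed that fast-slow interactions are $O(\eps)$ after integration in time. The cancellation of fast-fast interactions goes back to Schochet \cite{Sch} and Lions-Masmoudi \cite{LM}. Subtracting the linear oscillation, as in \eqref{fast}, is also done in \cite{CYZ}. The energy estimate follows \cite{Guo,DS,JL}. For the decay we combine Schonbek's Fourier splitting \cite{Schonbek} with the time weights of \cite{DS}. We quote without proof only the classical properties of the collision operator, local existence for fixed $\eps$, and the stationary phase bound for the wave equation. No result of \cite{YZ} is used.

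Section \ref{s2} derives the moment equations and the uniform bounds. Section \ref{s3} derives the approximate equations for $S$ and $w$. Section \ref{s4} proves Theorem \ref{thm2} and Proposition \ref{prop}.

\section{Energy analysis}\label{s2}

From now on we write $U=U_\eps$ and
\[
h=(f,g),\quad G=(G_1,G_2),\quad \cL h=(Lf,L_1g),\quad Ph=(P_0f,P_dg),\quad Z=h-Ph .
\]

\subsection{Collision operators}

The following facts are classical \cite{CIP,Guo}. The operator $\cL$ is self-adjoint and commutes with orthogonal transformations of $v$. It equals $K-\nu$, where $c\jv\le\nu\le C\jv$ and $K$ is compact, with kernel $O(|v-v_*|^{-1}e^{-c|v-v_*|^2})$. For some $\mu>0$,
\begin{equation}\label{gap}
-(\cL h,h)\ge\mu|Z|^2,\qquad P_0\Gamma(f,f)=0,\qquad P_d\Gamma(g,f)=0 .
\end{equation}
The next lemma is standard too, and we include its proof for convenience.

\begin{lem}
For $s\ge0$ and every multi-index $\beta$,
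\begin{align}
|\jv^{s-1}\partial_v^\beta\Gamma(a,b)|&\le C\sum_{\beta_1+\beta_2\le\beta}\big(|\jv^s\partial_v^{\beta_1}a|\,|\partial_v^{\beta_2}b|+|\partial_v^{\beta_1}a|\,|\jv^s\partial_v^{\beta_2}b|\big),\label{bil}\\
-(\partial_v^\beta\cL h,\jv^2\partial_v^\beta h)&\ge c|\jv^{3/2}\partial_v^\beta h|^2-C\sum_{\beta'<\beta}|\jv^{3/2}\partial_v^{\beta'}h|^2-C|h|^2 .\label{coer}
\end{align}
\end{lem}

\begin{proof}
Take $v_*-v$ as the variable of integration and apply Leibniz' rule. Then $\partial_v^\beta\Gamma(a,b)$ is a sum of terms
\[
\iint|(v-v_*)\cdot\omega|\,(\partial^{\beta_0}\chi_0)(v_*)\big(a_1(v')b_1(v_*')-a_1(v)b_1(v_*)\big)\,d\omega\,dv_*,
\]
with $a_1=\partial_v^{\beta_1}a$ and $b_1=\partial_v^{\beta_2}b$. By Cauchy-Schwarz, the square of such a term is at most
\[
C\jv^2\iint\big(a_1(v')^2b_1(v_*')^2+a_1(v)^2b_1(v_*)^2\big)\,d\omega\,dv_* .
\]
Since $\jv\le\langle v'\rangle+\langle v_*'\rangle$ and $dv'dv_*'=dv\,dv_*$, this gives \eqref{bil}.

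In the same expansion, $\partial_v^\beta\cL h-\cL\partial_v^\beta h$ contains only derivatives $\partial_v^{\beta'}h$ with $\beta'<\beta$. It is bounded as above with $s=3/2$. The operator $K$ is compact on $L^2_v$ and bounded in the norm $|\jv^{3/2}\cdot|$. By interpolation and Ehrling's lemma, for each $\lambda>0$,
\[
|\jv^{1/2}K\varphi|\le\lambda|\jv^{3/2}\varphi|+C_\lambda\|\varphi\|_{H_v^{-|\beta|}}.
\]
Taking $\varphi=\partial_v^\beta h$ and using $\nu\ge c\jv$ gives \eqref{coer}.
\end{proof}

We also use the Sobolev product estimates
\begin{equation}\label{prod}
\begin{aligned}
\|ab\|_0&\le C\|a\|_{k_1}\|b\|_{k_2}&&(k_1,k_2\ge0,\ k_1+k_2\ge2),\\
\|\partial_x^\alpha a\,\partial_x^{\alpha'} b\|_0&\le C(\|a\|_k\|b\|_2+\|a\|_2\|b\|_k)&&(|\alpha|+|\alpha'|\le k).
\end{aligned}
\end{equation}
They hold for any bounded bilinear product of functions with values in Hilbert spaces.

\subsection{Moment equations}

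Write $P_0f=n\chi_0+m\cdot v\chi_0+q\chi_4$. The stress, heat flux and current are
\[
\Phi=(\Sigma,\Xi,J)=\eps^{-1}(Z,\phi),
\]
where $\phi$ runs through the components of $(P_1(v\otimes v\chi_0),0)$, $(\frac35P_1(v\chi_4),0)$ and $(0,v\chi_0)$. By \eqref{gap} and integration by parts in $v$,
\begin{equation}\label{PG}
P_0G_1=\eps(\rho E+J\times B)\cdot v\chi_0+\sqrt{2/3}\,\eps^2(E\cdot J)\chi_4,\qquad P_dG_2=0 .
\end{equation}
Hence the conservation laws read
\begin{equation}\label{cons}
\left\{\begin{aligned}
&\dt n+\eps^{-1}\dv m=0,&&\dt\rho+\dv J=0,\\
&\dt m+\eps^{-1}\nabla\big(n+\sqrt{2/3}\,q\big)=F_m,&&F_m:=-\dv\Sigma+\rho E+J\times B,\\
&\dt q+\eps^{-1}\sqrt{2/3}\,\dv m=\tfrac53F_\theta,&&F_\theta:=-\dv\Xi+\tfrac{\sqrt6}5\,\eps E\cdot J .
\end{aligned}\right.
\end{equation}

Let $\tilde\phi=\cL^{-1}\phi\in(\ker\cL)^\bot$. Since $\nu\tilde\phi=K\tilde\phi-\phi$, we have $\jv\tilde\phi\in L^2_v$. So the moments $Y=(Z,\tilde\phi)$ and $Y'=(Z,v\tilde\phi)$ satisfy $|Y|+|Y'|\le C|Z|$, and likewise for their $x$-derivatives.

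\begin{lem}\label{flux}
Set $\Phi_\lin=\big(-\kappa_0(\nabla m+\nabla m^T-\frac23(\dv m)I),\ -\kappa_1\nabla q,\ \eta(E-\nabla\rho)\big)$. Then
\begin{align}
\Phi&=\Phi_\lin+\eps\dt Y+\dv Y'-(G,\tilde\phi),\label{exact}\\
-(G,\tilde\phi)&=\big(m\otimes m-\tfrac13|m|^2I,\ qm,\ \rho m+\eta\,m\times B\big)+R,\label{quad}
\end{align}
where $\|R\|_6\le C\|U\|_{D^7_1}\big(\|Z\|_6+\eps\|U\|_{D^7_1}\big)$.
\end{lem}

\begin{proof}
Pair the first two equations of \eqref{VMB} with $\tilde\phi$. The microscopic part of $v\cdot\nabla Ph-(0,E\cdot v\chi_0)$ is
\[
\big(P_1(v\otimes v\chi_0):\nabla m+P_1(v\chi_4)\cdot\nabla q,\ \ (\nabla\rho-E)\cdot v\chi_0\big).
\]
By isotropy and the definition of $\kappa_0,\kappa_1,\eta$, its product with $\tilde\phi$ is $\Phi_\lin$. This proves \eqref{exact}.

Let $a=P_0f$. We have
\[
\Gamma(a,a)=-\tfrac12L(a^2/\chi_0),\qquad\Gamma(\chi_0,a)=-L_1a,\qquad-(v\times B)\cdot\nabla_va=(m\times B)\cdot v\chi_0 .
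\]
The first identity is the coefficient of $s^2$ in $Q(Me^{sa/\chi_0},Me^{sa/\chi_0})=0$. The second is $La=0$, and the third is a direct computation. Also $(v\times B)\cdot\nabla_vP_dg=0$. So the terms of $-(G,\tilde\phi)$ that contain neither $Z$ nor $\eps E$ are
\[
\Big(\tfrac12\big(a^2/\chi_0,P_1(v\otimes v\chi_0)\big),\ \ \tfrac3{10}\big(a^2/\chi_0,P_1(v\chi_4)\big),\ \ \rho m+\eta\,m\times B\Big).
\]
The Gaussian moments, in particular $|P_1(v_1\chi_4)|^2=5/3$, give the expression in \eqref{quad}.

The other terms form $R$. Those with the factor $\eps E$ are at most $C\eps\|U\|^2_{D^7_1}$ in $H^6$. For the collision terms containing $Z$, use \eqref{bil} with $s=0$. In the magnetic terms containing $Z$, move $(v\times B)\cdot\nabla_v$ onto $\tilde\phi$. This operator generates rotations, so it preserves the finite-dimensional span of the functions $\tilde\phi$.
\end{proof}

\subsection{Energy estimate}

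For fixed $\eps$ and $N\ge5$ we take the local theory from \cite{Guo,Strain}; see \cite{DS} for the weights. Data that are small in $D^N_1$ have a unique solution on an interval $[0,T_\eps]$, its $D^N_1$ norm is continuous in time, and $h\in L^2_tD^N_{3/2}$. The required smallness does not depend on $\eps$. Indeed, the iteration uses it only to absorb a quadratic term of size $\eps^{-1}$ into the damping $\eps^{-2}\nu$, as in the next proof.

In the next two lemmas $k\ge3$, and $\|U\|_{D^k_1}\le\delta_1$ on $[0,T]$ for a small constant $\delta_1=\delta_1(k)$.

\begin{lem}[Velocity derivatives and weights]\label{slave}
For $0\le a\le3/2$,
\[
\sup_{t\le T}(1+t)^a\|U\|_{D^k_1}^2\le C\|U_0\|^2_{D^k_1}+C\sup_{t\le T}(1+t)^a\|U\|_k^2 .
\]
\end{lem}

\begin{proof}
We do not decompose $h$. Apply $\partial=\partial_x^\alpha\partial_v^\beta$, with $|\alpha|+|\beta|\le k$, to
\[
\eps^2\dt h+\eps v\cdot\nabla h-\cL h=\eps(0,E\cdot v\chi_0)+\eps G,
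\]
and pair the result with $\jv^2\partial h$.

The only terms of $\partial G$ with $k+1$ derivatives on $h$ are $-(\eps E+v\times B)\cdot\nabla_v(\partial g,\partial f)$. After integration by parts they contribute $2\eps\iint(E\cdot v)\,\partial f\,\partial g$. So \eqref{bil} with $s=3/2$ and the first line of \eqref{prod} give
\[
|\langle\partial G,\jv^2\partial h\rangle_0|\le C\delta_1\|h\|^2_{D^k_{3/2}}.
\]
The commutator $[\partial,v\cdot\nabla]h$, like the sum in \eqref{coer}, has order at most $k$ and fewer than $|\beta|$ velocity derivatives. Hence, for $\lambda$ and then $\delta_1$ small, the functional $\mathcal H=\sum\lambda^{|\beta|}\|\jv\partial_x^\alpha\partial_v^\beta h\|_0^2$ satisfies
\[
\eps^2\Dt\mathcal H+c\,\mathcal H\le C\|U\|_k^2 .
\]
Integrate this, and use $1+t\le(1+s)(1+(t-s)/\eps^2)$ for $0\le s\le t$.
\end{proof}

Define
\[
\cD_k=\eps^{-2}\|Z\|_k^2+\|\nabla Ph\|_{k-1}^2+\|E\|_{k-1}^2+\|\nabla B\|_{k-2}^2,\qquad\Theta_k=\|U\|_{D^k_1}\|U\|_{D^3_1}.
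\]

\begin{lem}[Dissipation]\label{energy}
There is a functional $\cE_k$, equivalent to $\|U\|_k^2$ uniformly in $\eps$, such that
\begin{equation}\label{en}
\Dt\cE_k+c\,\cD_k\le C\Theta_k^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{bil} with $s=1$ and \eqref{prod}, $\|G\|_{k-1}\le C\Theta_k$. With \eqref{PG} this gives $\eps^{-1}|\langle G,h\rangle_0|\le C\Theta_k\cD_k^{1/2}$.

For $1\le|\alpha|\le k$, write $\partial_x^\alpha G=G^\alpha-(\eps E+v\times B)\cdot\nabla_v\partial_x^\alpha(g,f)$. The last term is orthogonal to $\partial_x^\alpha h$, and $\|G^\alpha\|_0\le C\Theta_k$. The collision terms do not contribute to $PG^\alpha$. The electric terms carry a factor $\eps$, and the magnetic terms contribute only products of derivatives of $\eps J$ and $B$, as in \eqref{PG}. Thus $\eps^{-1}\|PG^\alpha\|_0\le C(\Theta_k+\delta_1\cD_k^{1/2})$. In the $H^k$ energy identity the two terms $\langle E,J\rangle_k$ cancel, and we obtain
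\begin{equation}\label{basic}
\frac12\Dt\|U\|_k^2+\frac\mu{\eps^2}\|Z\|_k^2\le C\Theta_k\cD_k^{1/2}+C\delta_1\cD_k .
\end{equation}

Let $\zeta=\eps^{-1}\|Z\|_k+\Theta_k$. By \eqref{cons} and Amp\`ere's law, $\eps\|\dt\Phi_\lin\|_{k-2}\le C\cD_k^{1/2}$. So $\eps|\langle Y,\dt\Phi_\lin\rangle_{k-1}|\le C\zeta\cD_k^{1/2}$. Pair \eqref{exact} with $\Phi_\lin$, the momentum equation with $\eps\nabla n$, and Amp\`ere's law with $\nabla\times B$. This gives
\begin{align*}
\eps\Dt\langle Y,\Phi_\lin\rangle_{k-1}+\|\Phi_\lin\|_{k-1}^2&\le C\zeta\cD_k^{1/2},\\
\eps\Dt\langle m,\nabla n\rangle_{k-1}+\tfrac12\|\nabla n\|_{k-1}^2&\le C\|\nabla(m,q)\|_{k-1}^2+C\zeta\cD_k^{1/2},\\
-\Dt\langle E,\nabla\times B\rangle_{k-2}+\|\nabla B\|_{k-2}^2&\le C\|E\|_{k-1}^2+C\zeta\cD_k^{1/2}.
\end{align*}
Integration by parts and $\dv E=\rho$ show that
\[
\|\Phi_\lin\|_{k-1}^2\ge c\|\nabla(m,q,\rho)\|_{k-1}^2+c\|E\|_{k-1}^2 .
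\]
Add a small multiple of the second and third inequalities to the first. We get a functional $\mathcal I$ with $|\mathcal I|\le C\|U\|_k^2$ and $\Dt\mathcal I+c\,\cD_k\le C\zeta^2$. By \eqref{basic}, $\cE_k=\|U\|_k^2+\gamma\mathcal I$ satisfies \eqref{en} if $\gamma$ and then $\delta_1$ are small.
\end{proof}

\begin{lem}[Decay]\label{decay}
Let $N\ge5$ and $\|U_0\|_{D^N_1}+\|U_0\|_{L^1}\le\delta$, with $\delta$ small. Then the solution is global, and
\begin{align}
\|U(t)\|_{D^{N-2}_1}&\le C\delta(1+t)^{-3/4},\label{dec}\\
\|Z(t)\|_{N-3}&\le e^{-\mu t/\eps^2}\|Z(0)\|_{N-3}+C\delta\eps(1+t)^{-3/4}.\label{Zdec}
\end{align}
\end{lem}

\begin{proof}
Put
\[
X=\sup_{t\le T}\Big(\|U\|^2_{D^N_1}+(1+t)\|U\|^2_{D^{N-1}_1}+(1+t)^{3/2}\|U\|^2_{D^{N-2}_1}\Big),\qquad X_1=\delta^2+X^2 .
\]
We show that $X\le\delta_1^2$ implies $X\le CX_1$. Global existence and \eqref{dec} then follow by continuity.

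Since $\Theta_N^2\le X^2(1+t)^{-3/2}$, \eqref{en} gives $\cE_N(t)+\int_0^t\cD_N\le CX_1$.

Next, the energy identity at a fixed frequency $\xi$ gives
\[
\tfrac12\dt|\hat U|^2+\mu\eps^{-2}|\hat Z|^2\le\eps^{-1}|\hat G|\,|\hat Z|+\eps^{-1}|P\hat G|\,|\hat U| .
\]
Here $|\hat G|\le C\|G\|_{L^1}\le C\|U\|^2_{D^1_1}$, and $\eps^{-1}|P\hat G|\le C\|U\|_0\cD_N^{1/2}$ by \eqref{PG}. Therefore $\int_0^T|\hat G|^2\le CX^2$ and $\int_0^T\eps^{-1}|P\hat G|\le C(XX_1)^{1/2}$. It follows that $|\hat U(t,\xi)|^2\le CX_1$.

We have $\|\nabla U\|_0^2\le C\cD_k$ and $\|\nabla U\|_{k-1}^2\le C\cD_{k+1}$. Splitting $\|U\|_0^2$ at $|\xi|=r$, we find
\[
\cE_k\le C\big(r^{-2}\cD_k+\cD_{k+1}+r^3X_1\big).
\]
Let $k=N-l$ with $l=1,2$, so that $\Theta_k^2\le X^2(1+t)^{-5/2}$. Multiply \eqref{en} by $(t_0+t)^l$ and take $r^2=t_0/(t_0+t)$. For a large constant $t_0$ the term with $r^{-2}\cD_k$ is absorbed, and
\[
\Dt\big[(t_0+t)^l\cE_k\big]+c(t_0+t)^l\cD_k\le C(1+t)^{l-1}\cD_{k+1}+CX_1(1+t)^{l-5/2}.
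\]
For $l=1$ this gives $(1+t)\cE_{N-1}+\int_0^t(1+s)\cD_{N-1}\,ds\le CX_1$. For $l=2$ it then gives $(1+t)^{3/2}\cE_{N-2}\le CX_1$. By Lemma \ref{slave}, $X\le CX_1$.

Finally,
\[
\dt Z-\eps^{-2}\cL Z=\eps^{-1}(I-P)\big[G-v\cdot\nabla h+(0,E\cdot v\chi_0)\big].
\]
By \eqref{dec} the bracket is at most $C\delta(1+t)^{-3/4}$ in $H^{N-3}$. So \eqref{Zdec} follows from \eqref{gap}.
\end{proof}

\section{Fluid approximations}\label{s3}

Set $u=m_\bot$ and $\theta=\frac35(q-\sqrt{2/3}\,n)$, so that
\begin{equation}\label{split}
m=u+z,\qquad q=\theta+\sqrt{2/5}\,p,\qquad P_\bot f=u\cdot v\chi_0+\theta\big(\chi_4-\sqrt{2/3}\,\chi_0\big)+P_1f .
\end{equation}
The slow part of the solution is $S=(u,\theta,\rho,E,B)$. With $a_*=\sqrt{10}/3$, the laws \eqref{cons} become
\begin{equation}\label{sw}
\dt u=(F_m)_\bot,\qquad\dt\theta=F_\theta,\qquad\dt w-\eps^{-1}\cA w=(F_p,F_z):=\big(a_*F_\theta,(F_m)_\parallel\big).
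\end{equation}

Let $\cR=\nabla\Delta^{-1}$, applied to each component, so that $\dv\cR a=a$. Since $|\xi|^{-1}\jx^{-1}\in L^2(\R^3)$,
\begin{equation}\label{R}
\|\cR a\|_k\le C(\|a\|_{L^1}+\|a\|_{k-1}),\qquad\|\cR a\|_{W^{k,\infty}}\le C\|a\|_{k+1}.
\end{equation}
The second bound also holds for $\cA^{-1}(p,z)=-c_*^{-1}(\Delta^{-1}\dv z,\cR p)$.

\subsection{Semigroup of the linear NSMF system}

In this subsection $S=(u,\theta,\rho,E,B)$ is any vector with $\dv u=\dv B=0$ and $\dv E=\rho$. A flux is a triple $\Psi=(\Psi^1,\Psi^2,\Psi^3)$ consisting of a matrix field and two vector fields. Define
\begin{align*}
\Lambda S&=\big(\kappa_0\Delta u,\ \kappa_1\Delta\theta,\ \eta(\Delta\rho-\rho),\ \nabla\times B-\eta(E-\nabla\rho),\ -\nabla\times E\big),\\
\cB\Psi&=-\big((\dv\Psi^1)_\bot,\ \dv\Psi^2,\ \dv\Psi^3,\ \Psi^3,\ 0\big),\\
\cN(S)&=\big(u\otimes u-\cR(\rho E+j(S)\times B),\ \theta u,\ \rho u+\eta\,u\times B\big),
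\end{align*}
where $j(S)=\rho u+\eta(E-\nabla\rho+u\times B)$. Then \eqref{NSMF} is the equation
\begin{equation}\label{abs}
\dt\bar S=\Lambda\bar S+\cB\cN(\bar S),\qquad\bar S=(\bar m,\bar q,\bar\rho,\bar E,\bar B).
\end{equation}

\begin{lem}\label{semi}
At frequency $\xi$, and on vectors satisfying the constraints above,
\begin{gather*}
|e^{t\Lambda}|\le Ce^{-ct|\xi|^2/\jx^2},\qquad
|e^{t\Lambda}\cB|\le C\big(e^{-ct}+|\xi|e^{-ct|\xi|^2}\big),\\
|\Lambda e^{t\Lambda}\cB|\le C\jx\big(e^{-ct}+|\xi|^2e^{-ct|\xi|^2}\big).
\end{gather*}
\end{lem}

\begin{proof}
The components $u,\theta$ solve heat equations, and $\rho,E_\parallel$ are multiplied by $e^{-\eta\jx^2t}$. For these the bounds are clear. There remains the system
\[
\dt E=i\xi\times B-\eta E,\qquad\dt B=-i\xi\times E,\qquad \xi\cdot E=\xi\cdot B=0 .
\]
For small $\gamma$, the form $|E|^2+|B|^2-\gamma\jx^{-2}\operatorname{Re}(E\cdot\overline{i\xi\times B})$ is equivalent to $|E|^2+|B|^2$. Its derivative is at most $-c|E|^2-c|\xi|^2\jx^{-2}|B|^2$. This gives the first bound, and the other two for $|\xi|\ge1$.

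Let $|\xi|\le1$. Data in the range of $\cB$ have the form $(E_0,0)$. The pair $(E-e^{-\eta t}E_0,B)$ solves the same system with zero data and source $(0,-i\xi\times E_0e^{-\eta t})$. So $|B|\le C|\xi|e^{-ct|\xi|^2}|E_0|$ by the first bound. The equation for $E$ then gives $|E|\le C(e^{-\eta t}+|\xi|^2e^{-ct|\xi|^2})|E_0|$, and the system itself bounds $\dt(E,B)$.
\end{proof}

By Plancherel's theorem it follows that
\begin{equation}\label{ker}
\begin{gathered}
\|e^{t\Lambda}\cB\Psi\|_2\le C\min\big\{t^{-1/2}\|\Psi\|_2,\ (1+t)^{-1/2}\|\Psi\|_3\big\},\\
\|\nabla e^{t\Lambda}\cB\Psi\|_2+\|\Lambda e^{t\Lambda}\cB\Psi\|_2\le C(1+t)^{-1}\|\Psi\|_5 .
\end{gathered}
\end{equation}

\begin{lem}\label{limit}
Let $k\ge2$ and $\|U_0\|_k+\|U_0\|_{L^1}\le\delta$, with $\delta$ small. Then \eqref{NSMF}--\eqref{data} has a unique solution $\bar S\in C([0,\infty);H^k)$, and $\|\bar S(t)\|_k\le C\delta(1+t)^{-3/4}$.
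\end{lem}

\begin{proof}
Let $[\Psi]_k=\|\Psi\|_k+\sup_{|\xi|\le1}|\widehat{\cB\Psi}(\xi)|$. Splitting at $|\xi|=1$, Lemma \ref{semi} gives
\[
\|e^{t\Lambda}\bar S(0)\|_k\le C\delta(1+t)^{-3/4},\qquad\|e^{t\Lambda}\cB\Psi\|_k\le Ct^{-3/4}[\Psi]_k .
\]
By \eqref{prod} and \eqref{R}, on bounded subsets of $H^k$,
\begin{equation}\label{lip}
[\cN(S)-\cN(S')]_k\le C(\|S\|_k+\|S'\|_k)\|S-S'\|_k .
\end{equation}
Since $\int_0^t(t-s)^{-3/4}(1+s)^{-3/2}ds\le C(1+t)^{-3/4}$, Duhamel's formula for \eqref{abs} defines a contraction on a ball of radius $C\delta$ for the norm $\sup_t(1+t)^{3/4}\|\cdot\|_k$. Uniqueness follows from \eqref{lip} on short time intervals.
\end{proof}

Lemma \ref{decay} with $N=6$ and Lemma \ref{limit} with $k=4$ prove Theorem \ref{thm1}.

\subsection{Fluid approximation of the slow part}

From now on $\|U_0\|_{D^9_1}+\|U_0\|_{L^1}\le\delta$ and $\eps\le\frac12$. Set
\[
\sigma(t)=(1+t)^{-3/4},\qquad\ell(t)=\eps+e^{-\mu t/(2\eps^2)} .
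\]
Lemma \ref{decay} with $N=9$, Lemma \ref{flux} and the equations for $S$ give
\begin{equation}\label{bounds}
\begin{gathered}
\|(S,w,Y)\|_7\le C\delta\sigma,\qquad\|R\|_6\le C\delta\sigma^2\ell,\\
\|(\eps\Phi,Y,Y')\|_6+\eps\|(F_m,F_\theta,\dt S)\|_5\le C\delta\sigma\ell .
\end{gathered}
\end{equation}
We need two elementary integrals:
\begin{align}
\int_0^t\big[(1+t-s)^{-3/4}\sigma(s)+(1+t-s)^{-1/2}\sigma(s)^2\big]\ell(s)\,ds&\le C\eps(1+t)^{-1/2},\label{int1}\\
\int_0^t\frac{\sigma(s)^2\ell(s)}{\eps+t-s}\,ds&\le C\eps|\ln\eps|(1+t)^{-1}.\label{int2}
\end{align}
To check them, note that the exponential in $\ell$ has integral $O(\eps^2)$, and that for each $s$ either $t-s$ or $1+s$ is at least $(1+t)/2$. In the second case, \eqref{int2} also uses $\int_0^t\ell(s)(\eps+t-s)^{-1}ds\le\eps\ln(1+t/\eps)+C\eps$.

Call a function $a(t,x)$ \emph{negligible} if
\begin{equation}\label{negl}
a=\eps\dt a_1+\dv a_2+a_3,\qquad\|a_1\|_5\le C\delta\sigma,\quad\|a_2\|_5\le C\delta\sigma\ell,\quad\|a_3\|_3\le C\delta\sigma^2\ell .
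\end{equation}
Vectors and fluxes are negligible if their components are. We write $a\equiv b$ if $a-b$ is negligible.

\begin{lem}\label{duh}
If $\Psi$ is a negligible flux, then
\[
\Big\|\int_0^te^{(t-s)\Lambda}\cB\Psi(s)\,ds\Big\|_2\le C\delta\eps(1+t)^{-1/2}.
\]
\end{lem}

\begin{proof}
Write $\Psi=\eps\dt a_1+\dv a_2+a_3$. After integration by parts in $s$, the integral equals
\[
\eps\cB a_1(t)-\eps e^{t\Lambda}\cB a_1(0)+\int_0^t\Big(\eps\Lambda e^{(t-s)\Lambda}\cB a_1+e^{(t-s)\Lambda}\cB(\dv a_2+a_3)\Big)ds .
\]
Now use \eqref{ker}, $\eps\le\ell$ and \eqref{int1}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{sloweq}
There is a negligible flux $\Psi$ such that $\dt S=\Lambda S+\cB(\cN(S)+\Psi)$.
\end{lem}

\begin{proof}
We make four observations, each of which uses \eqref{bounds}.

(i) \emph{If $b$ is a component of $S$, then $bw\equiv0$.} Indeed, by \eqref{sw},
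\[
bw=\eps\dt(b\,\cA^{-1}w)-(\eps\dt b)\,\cA^{-1}w-b\,\cA^{-1}(\eps F_p,\eps F_z).
\]
The second bound in \eqref{R} shows that this has the form \eqref{negl} with $a_2=0$.

(ii) \emph{If $b_1=O(\delta\sigma)$ in $L^1\cap H^5$ and $b_2=O(\delta\sigma^2\ell)$ in $L^1\cap H^3$, then $\cR(\eps\dt b_1+b_2)\equiv0$.} This is the first bound in \eqref{R}. In particular $\cR(\eps E\cdot J)\equiv0$. Also $\cR(ab)\equiv0$ whenever $a\equiv0$ and $b$ is a component of $S$, because
\[
ab=\eps\dt(a_1b)+\big[(\dv a_2+a_3)b-a_1\,\eps\dt b\big].
\]

(iii) \emph{We have $\nabla p\equiv0$.} This is the momentum equation
\[
c_*\nabla p=-\eps\dt m-\dv(\eps\Sigma)+\eps(\rho E+J\times B).
\]

(iv) \emph{The flux $(z\otimes z,\sqrt{2/5}\,pz,0)$ has the same image under $\cB$ as a negligible flux.} Since $z$ is curl-free, $z\cdot\nabla z=\frac12\nabla|z|^2$. So \eqref{sw} gives
\begin{align*}
c_*\dv(z\otimes z)+\tfrac{c_*}2\nabla(p^2-|z|^2)&=-\eps\dt(pz)+\eps(zF_p+pF_z),\\
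c_*\dv(pz)&=-\tfrac\eps2\dt|w|^2+\eps(pF_p+z\cdot F_z).
\end{align*}
The projection in $\cB$ removes the gradient, and (ii) applies to both right-hand sides.

Now \eqref{cons}, \eqref{sw} and Maxwell's equations say that
\begin{align*}
\dt S={}&(0,0,0,\nabla\times B,-\nabla\times E)\\
&+\cB\Big(\Sigma-\cR(\rho E+J\times B),\ \Xi-\tfrac{\sqrt6}5\cR(\eps E\cdot J),\ J\Big).
\end{align*}
In Lemma \ref{flux}, the term $\eps\dt Y+\dv Y'+R$ is negligible by \eqref{bounds}. Insert \eqref{split} into that lemma and use (i) and (iii). We obtain
\[
\Sigma\equiv\Phi^1_\lin+u\otimes u+z\otimes z-\tfrac13|m|^2I,\qquad
\Xi\equiv-\kappa_1\nabla\theta+\theta u+\sqrt{2/5}\,pz,\qquad J\equiv j(S).
\]
By (ii), $\cR(J\times B)\equiv\cR(j(S)\times B)$. Moreover $-(\dv\Phi^1_\lin)_\bot=\kappa_0\Delta u$ and $(\nabla|m|^2)_\bot=0$. Observation (iv) finishes the proof.
\end{proof}

\subsection{Fluid approximation of the acoustic part}

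For a scalar $a$ and a vector field $b$, let $\Pi(a,b)=(a,b_\parallel)$. On the range of $\Pi$, let $T_\eps(t)=e^{\kappa t\Delta}e^{t\cA/\eps}$.

\begin{lem}\label{disp}
For $t,\tau\ge0$ and any pair $y=(a,b)$,
\begin{align}
\|T_\eps(t)\Pi y\|_{W^{2,\infty}}&\le C(1+t)^{-3/4}\|y\|_4,\label{heat}\\
\|e^{\tau\cA}\Pi y\|_{W^{2,\infty}}&\le C(1+\tau)^{-1}\big(\|y\|_{W^{5,1}}+\|y\|_4\big).\label{wave}
\end{align}
\end{lem}

\begin{proof}
The symbol of $e^{\tau\cA}\Pi$ is $\sum_\pm e^{\pm ic_*\tau|\xi|}\pi_\pm(\xi)$, with $\pi_\pm$ smooth and homogeneous of degree zero. So \eqref{heat} follows from Cauchy-Schwarz and
\[
\int\jx^{-4}e^{-2\kappa t|\xi|^2}d\xi\le C(1+t)^{-3/2}.
\]
The same argument gives \eqref{wave} for $\tau\le1$.

For $\tau\ge1$ we use the stationary phase bound \cite[Chapter 8]{BCD}
\[
\Big|\int_{\R^3}e^{ix\cdot\xi+is|\xi|}\varphi(\xi)\,d\xi\Big|\le C_\varphi|s|^{-1},\qquad\varphi\in C_c^\infty(\R^3\setminus\{0\}).
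\]
By scaling and Bernstein's inequality, the dyadic block $|\xi|\sim2^j$ contributes at most $C\tau^{-1}2^{2j}(1+2^j)^{2-5}\|y\|_{W^{5,1}}$. The sum over $j\in\mathbb Z$ converges.
\end{proof}

\begin{lem}\label{fasteq}
There are pairs $y,r$ in the range of $\Pi$ and a pair $\cQ$ such that
\[
(\dt-\eps^{-1}\cA-\kappa\Delta)(w-\eps y)=\Pi\cQ+r,
\]
with $\|y\|_6\le C\delta\sigma$, $\|r\|_4\le C\delta\sigma\ell$ and $\|\cQ\|_{W^{5,1}}+\|\cQ\|_4\le C\delta\sigma^2\ell/\eps$.
\end{lem}

\begin{proof}
Let $\cC\Psi=-(a_*\dv\Psi^2,(\dv\Psi^1)_\parallel)$. By \eqref{sw} and Lemma \ref{flux},
\[
\dt w-\eps^{-1}\cA w=\cC\Phi_\lin+\cC(\eps\dt Y+\dv Y'+R)+\Pi\cQ,
\]
where
\[
\cQ=\Big(a_*\big[\tfrac{\sqrt6}5\eps E\cdot J-\dv(qm)\big],\ \ \rho E+J\times B-\dv\big(m\otimes m-\tfrac13|m|^2I\big)\Big).
\]
Every term of $\cQ$ is quadratic, so its bound follows from \eqref{bounds}.

Put $\kappa'=\frac13(\kappa_1-2\kappa_0)$ and $\psi=\kappa'p+a_*\kappa_1\theta$. Then
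\[
\cC\Phi_\lin=\big(\tfrac23\kappa_1\Delta p+a_*\kappa_1\Delta\theta,\ \tfrac43\kappa_0\Delta z\big)=\kappa\Delta w+(\Delta\psi,-\kappa'\Delta z).
\]
The corrector $y_0=(0,\nabla\psi/c_*)$ removes the last term. Indeed, by \eqref{sw},
\[
(\eps\dt-\cA)y_0=(\Delta\psi,-\kappa'\Delta z)+r_0,\qquad r_0=\big(0,\ c_*^{-1}a_*(\kappa'+\kappa_1)\,\eps\nabla F_\theta\big).
\]
So the equation holds with
\[
y=y_0+\cC Y,\qquad r=\cC(\dv Y'+R)+\cA\cC Y+\eps\kappa\Delta y-r_0 .
\]
The bounds on $y$ and $r$ follow from \eqref{bounds} and $\eps\le\ell$.
\end{proof}

\section{Diffusion limit}\label{s4}

\subsection{Convergence rate}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
By \eqref{data}, $S(0)=\bar S(0)$. Subtract \eqref{abs} from the equation of Lemma \ref{sloweq}. Then Lemma \ref{duh}, \eqref{ker} and \eqref{lip} give
\[
\|(S-\bar S)(t)\|_2\le C\delta\eps(1+t)^{-1/2}+C\delta\int_0^t(t-s)^{-1/2}\sigma(s)\|(S-\bar S)(s)\|_2\,ds .
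\]
The number $\Omega=\sup_t(1+t)^{1/2}\|(S-\bar S)(t)\|_2$ is finite, by Lemmas \ref{decay} and \ref{limit}. Since
\[
\int_0^t(t-s)^{-1/2}(1+s)^{-5/4}ds\le C(1+t)^{-1/2},
\]
we have $\Omega\le C\delta\eps+C\delta\Omega$. Thus $\Omega\le C\delta\eps$ for small $\delta_0$. By \eqref{split}, the left side of \eqref{slow} is at most $C\|S-\bar S\|_2+C\|Z\|_2$. So \eqref{slow} follows from \eqref{Zdec}.

Next, Lemma \ref{fasteq} gives
\[
w(t)-T_\eps(t)w(0)=\eps y(t)-\eps T_\eps(t)y(0)+\int_0^tT_\eps(t-s)(r+\Pi\cQ)(s)\,ds .
\]
Apply \eqref{heat} to the terms with $y$ and $r$. Apply \eqref{wave} to $\cQ$, noting that $e^{\kappa t\Delta}$ is a contraction on $W^{2,\infty}$. The $W^{2,\infty}$ norm of the right side is then at most
\[
C\delta\eps\sigma(t)+C\delta\int_0^t\Big((1+t-s)^{-3/4}\sigma(s)\ell(s)+\frac{\sigma(s)^2\ell(s)}{\eps+t-s}\Big)ds .
\]
By \eqref{int1} and \eqref{int2}, this proves \eqref{fast}.

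We have $\|T_\eps(t)w(0)\|_{W^{2,\infty}}\le d(f_0)(1+t/\eps)^{-1}$ and $e^{-ct/\eps^2}\le C(1+t/\eps)^{-1}$. Hence \eqref{slow} and \eqref{fast} imply \eqref{ill}. Since $w(0)=\Pi(p(0),m(0))$, \eqref{wave} gives
\[
d(f_0)\le C(\|P_0f_0\|_{W^{5,1}}+\|f_0\|_4).
\]

Finally, if \eqref{wp} holds, then $\|U_0\|_{D^9_1}\le C\|U_0\|_{H^9}$, $Z(0)=0$ and $w(0)=0$. So \eqref{slow} and \eqref{fast} give \eqref{well}.
\end{proof}

\subsection{Initial layer}

\begin{proof}[\textbf{Proof of Proposition \ref{prop}}]
Fix $\tau\ge0$, put $t=\eps\tau$, and let $\eps\to0$. By \eqref{fast} and the embedding $H^4\subset W^{2,\infty}$, $w(\eps\tau)$ tends to $e^{\tau\cA}w(0)$ in $W^{2,\infty}$. The right side of \eqref{YZ} tends to $K_0(1+\tau)^{-1}$. Hence $d(f_0)\le K_0$.

The example consists of thin spherical shells that focus at the origin. Choose $0\le\varphi\in C_c^\infty(-1,1)$ with $\varphi'(0)=1$. Let $r_k=2^{10k}$ and $\gamma>0$, and set
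\[
p_0(x)=\gamma\sum_{k\ge1}\frac{\varphi(2^k(|x|-r_k))}{r_k|x|},\qquad U_0=(p_0\tilde h_1,0,0,0).
\]
The $k$-th term of the sum is supported in a shell of volume $O(r_k^22^{-k})$, and its derivatives of order $j$ are $O(2^{kj}r_k^{-2})$. So its $L^1$ norm is $O(2^{-k})$ and its $H^9$ norm is $O(2^{-3k/2})$. Therefore $\|U_0\|_{D^9_1}+\|U_0\|_{L^1}\le C\gamma$.

The first component $p$ of $e^{\tau\cA}(p_0,0)$ solves the wave equation with speed $c_*$ and radial data $(p_0,0)$. By Kirchhoff's formula, $p(\tau,0)=\partial_r(rp_0)$ evaluated at $r=c_*\tau$. At $\tau=r_k/c_*$ this gives $\tau\,p(\tau,0)=\gamma2^k/c_*$. Letting $k\to\infty$ shows that $d(f_0)=\infty$ for every $\gamma>0$.
\end{proof}

\end{document}
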